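# Giambelli formulas for affine Grassmannians, and quantum Schubert polynomials of types B, C and D

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a single iterated-residue formula for every Schubert class in the equivariant homology and K-homology of the affine Grassmannians of $Sp_{2n}$ and $SO_{2n+1}$. For $Sp_{2n}$ it yields a raising operator Giambelli formula and a positive equivariant Pieri rule. These solve both problems posed by Ikeda, Iwao and Shimozono, and prove the symplectic case of a conjecture of Lam and Shimozono. We then solve the equivariant quantum Giambelli problem for the complete flag varieties of types B, C and D. The class of a point is an explicit Pfaffian, and the other Schubert classes are its divided differences.

## 1. Introduction

### 1.1. Previous results

**Quantum cohomology.** The quantum Giambelli problem asks for explicit polynomials in the divisor classes and quantum parameters that represent the Schubert classes of $QH^*(G/B)$. Fomin, Gelfand and Postnikov solved it in type A [FGP]. The equivariant version is proved in [AC, LS3].

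In types B, C and D, closed formulas are known for isotropic Grassmannians [KT, BKT], and equivariantly for the maximal ones [IMN2]. Mare [Ma] gave a general procedure for quantizing classical representatives on $G/B$. To my knowledge, no closed formula was known for the complete flag varieties of these types.

**Affine Grassmannians.** In type A, non-equivariant Schubert classes have raising operator formulas [BMPS, BMS, IIN], and equivariant Pieri rules are known [LS2, Br]. For $Sp_{2n}$, the non-equivariant Pieri rule is due to Lam, Schilling and Shimozono [LSS]. Lam and Shimozono conjectured an alternating equivariant rule [LS2, Conjecture 14].

Ikeda, Iwao and Shimozono [IIS] represented the equivariant classes of $\mathrm{Gr}_{Sp_{2n}}$ by recursively defined dual affine Schur $P$-functions. They identified those of length at most $2n$, and posed the Giambelli and Pieri problems. The orthogonal analogue [BIS] also leaves these problems open. Morse and Seelinger have conjectured descriptions of the non-equivariant type C classes [Se, Chapter 5]; see also [FG]. As I recall, one of these is a raising operator formula. I have not compared it with Theorem B below.

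### 1.2. Notation

Let $G$ be $SO_{2n+1}$ (type B) or $Sp_{2n}$ (type C) with $n\ge2$, or $SO_{2n}$ (type D) with $n\ge3$. Put $N=2n$. Let $a_1,\dots,a_n$ be the standard characters of the maximal torus $T$, with dual basis $\varepsilon_1,\dots,\varepsilon_n$ of $\mathbb Z^n$. The simple roots are $\alpha_i=a_i-a_{i+1}$ for $i<n$, and $\alpha_n=a_n,\ 2a_n,\ a_{n-1}+a_n$ in types B, C, D respectively. Let $W$ be the Weyl group.

For $\mu\in\mathbb Z^n$, let $\xi_\mu$ be the class of the closure of the Iwahori orbit of the fixed point $\mu\in\mathrm{Gr}_G$. We treat two theories at once.

| | $H^T_*(\mathrm{Gr}_G)$ | $K^T_*(\mathrm{Gr}_G)$ |
|---|---|---|
| $\xi_\mu$ | fundamental class | structure sheaf |
| $[y]$ | $y$ | $1-e^{-y}$ |
| "polynomial in $z$" | polynomial | Laurent polynomial in $e^z$ |
| $\oint_z g$ | coefficient of $z^{-1}$ at $z=\infty$ | constant term at $e^z=\infty$ minus constant term at $e^z=0$ |

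In both cases $\oint_z g$ is the sum of the residues of $g\,dz$ at its finite poles, taken modulo $2\pi i$ in K-theory.

Localization embeds the ring in the field $\mathbb F$ of rational functions in the $a_i$ (respectively $e^{a_i}$) and $t_1,\dots,t_n$. Here $t^\mu$ is the class of the fixed point $\mu$. Put
$$(b_1,\dots,b_N)=(a_1,\dots,a_n,-a_n,\dots,-a_1),\qquad \chi_r(z)=\prod_{s=1}^r[z-b_s].$$
The *nodes* are $b_1,\dots,b_N$ and, in type C only, the zeros of $[2z]$. Let $\Omega(z)$ be any polynomial over $\mathbb F$ with $\Omega(\pm a_i)=t_i^{\pm1}$, and with $\Omega=1$ at the remaining nodes.

### 1.3. The affine formulas

Extend $\mu\in\mathbb Z^n$ by $\mu_{N+1-i}=-\mu_i$, and put
$$F(\mu)=\{i+kN:\ 1\le i\le N,\ 0\le k<\mu_i\}=\{f_1>\dots>f_l\}.$$
Put $\phi_f=\omega_f/\chi_{\min(f,N)}$, where:

- in type C, $\omega_f=1/[2z]$;
- in types B and D, $\omega_f=1$ for $f\le n$;
- for $f>n$, $\omega_f=[2z]/[z]$ in type B and $\omega_f=[2z]$ in type D.

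Define
$$K_\mu=\prod_{i=1}^l\phi_{f_i}(z_i)\ \cdot\ \frac{\prod_{i<j,\ f_i-f_j<N}\,[z_i-z_j]}{\prod_{i<j,\ f_i+f_j\le N}\,[z_i+z_j]}.$$
In types B and C we call every $\mu$ *admissible*. In type D, $\mu$ is admissible if $(\mu_1,\dots,\mu_n)$ has a non-positive entry and the last such entry is $0$.

**Theorem A.** *For admissible $\mu$, in equivariant homology and K-homology,*
$$\xi_\mu=\oint_{z_l}\cdots\oint_{z_1}K_\mu\ \Omega(z_1)\cdots\Omega(z_l).$$

In types B and C, let $\eta_r$ be the special class, the one with $F=\{r\}$, and let $\eta_0=1$. We show in §3 that one may take
$$\Omega(z)=1+2z\sum_{r=1}^N\chi_{r-1}(z)\,\eta_r\qquad\text{(type C, homology).}\tag{1}$$
In type C K-homology one may take $\Omega=1+[2z]\sum_r\chi_{r-1}\cdot(\eta_r-\eta_{r-1})$. In type B homology one may take $\Omega=\sum_{r\le n}\chi_{r-1}\eta_r+\frac12\sum_{r>n}\chi_{r-1}\eta_r$. So Theorem A expresses $\xi_\mu$ as a polynomial in the special classes.

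The next two theorems concern $H^T_*(\mathrm{Gr}_{Sp_{2n}})$. Following [IIS], write its Schubert classes as $\hat P_w$, where $w$ runs over the set $W^0_{\rm af}$ of minimal representatives of $W_{\rm af}/W$. Put $\rho_r=\bar s_{r-1}\cdots\bar s_1\bar s_0$, where $\bar s_k=s_{\min(k,N-k)}$. Let $\mathcal P$ be the set of partitions with parts at most $N$ and no repeated part $\le n$. Then $\lambda\mapsto\rho_{\lambda_l}\cdots\rho_{\lambda_1}$ is a bijection $\mathcal P\to W^0_{\rm af}$ [LSS, Lemma 5.3]. We write $\hat P_\lambda$ accordingly, so $\hat P_r=\eta_r$.

With $\Omega$ as in (1), define $Q^d_r$ by the expansion at infinity
$$\sum_{r\in\mathbb Z}Q^d_rz^r=\Omega(z)\prod_{s\le d}(1-b_s/z)^{-1}.$$
The raising operator $R_{ij}$ raises the $i$th subscript by one and lowers the $j$th by one.

**Theorem B (Giambelli formula).** *For $\lambda\in\mathcal P$ with $l$ parts, put*
$$\Psi=\{i<j:\lambda_i+j-i\le N\},\qquad \Psi'=\{i<j:\lambda_i+\lambda_j+j-i\le N+1\},$$
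*and $d_i=\lambda_i+\#\{j:(i,j)\in\Psi\setminus\Psi'\}$. Then*
$$\hat P_\lambda=2^{-l}\prod_{\Psi}(1-R_{ij})\prod_{\Psi'}(1+R_{ij})^{-1}\ Q^{d_1}_{\lambda_1}\cdots Q^{d_l}_{\lambda_l},$$
*and the right side is a finite sum.*

Call $v\in W_{\rm af}$ a *Pieri factor* if it lies below one of the translations $t_{\pm\varepsilon_i}$ in Bruhat order. Let $\kappa(v)$ be the number of connected components of its support. Put
$$Z(v)=\{a_j:\ s_js_{j-1}\le v\}\cup\{-a_j:\ s_{j-1}s_j\le v\}\qquad(1\le j\le n).$$
Define $h_d(U;V)$ by $\sum_d h_d(U;V)y^d=\prod_{b\in V}(1-by)\big/\prod_{b\in U}(1-by)$.

**Theorem C (Pieri rule).** *For $1\le r\le N$ and $w\in W^0_{\rm af}$,*
$$\hat P_r\hat P_w=\sum_v2^{\kappa(v)-1}\,h_{\ell(v)-r}\big(b_1,\dots,b_r;Z(v)\big)\,\hat P_{vw}.$$
*The sum is over Pieri factors $v$ with $\ell(v)\ge r$, $vw\in W^0_{\rm af}$ and $\ell(vw)=\ell(v)+\ell(w)$. Moreover, [LS2, Conjecture 14] holds for $Sp_{2n}$.*

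In §4 we also write these coefficients without subtraction in terms of positive roots. For $n=2$, Theorems B and C give
$$\hat P_{32}=\hat P_3\hat P_2-\hat P_4\hat P_1-(a_1+a_2)\hat P_4\hat P_2,\qquad \hat P_2\hat P_3=\hat P_{32}+\hat P_{41}+(a_1+a_2)\hat P_{42}.$$

### 1.4. Quantum Schubert polynomials

The ring $QH=QH^*_T(G/B;\mathbb Q)$ is free over $\mathbb Q[a,q]$, with Schubert basis $\sigma^w$. Regard the fundamental weights $\varpi_i$ as linear forms. Define $x_1,\dots,x_n\in QH$ by $\sigma^{s_i}=\varpi_i(x)+\varpi_i(a)$. As in [FGP], put
$$E_0=1,\qquad E_1=u+x_1,\qquad E_k=(u+x_k)E_{k-1}+q_{k-1}E_{k-2}.$$
Let $m=n$ in types B and C, and $m=n-1$ in type D. Define monic polynomials $H_1(u),\dots,H_m(u)$ by the downward recurrence
$$H_{k-1}=(u-x_k)H_k+q_kH_{k+1},\tag{2}$$
starting from the following two values.

- **Type B:** $H_{n+1}=4E_{n-1}$ and $H_n=E_n$.
- **Type C:** $H_{n+1}=\frac12E_n$ and $H_n=uE_n+\frac12q_nE_{n-1}$.
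- **Type D:** with $q_\pm=q_{n-1}\pm q_n$ and $Y=x_nE_{n-1}+q_-E_{n-2}$,
$$H_{n-1}=u^2E_{n-1}+q_+uE_{n-2}-x_nY,\qquad H_{n-2}=(u-x_{n-1})H_{n-1}+q_+uE_{n-1}+q_-Y.$$

Define $c^k_r\in\mathbb Q[x,q,a]$, with $c^k_r=0$ for $r<0$, by
$$\frac{H_k(u)}{(u-a_1)\cdots(u-a_k)}=u^{\deg H_k-k}\sum_{r\ge0}c^k_r\,u^{-r}.$$
In types B and C put $\delta_k=2(n-k)+1$ and $e_k=0$. In type D put $\delta_k=2(n-k)$ and $e_k=p_k\,a_{k+1}\cdots a_n$, where
$$p_{n-1}=x_n,\qquad p_{n-2}=x_{n-1}x_n+q_-,\qquad p_{k-1}=x_kp_k+q_kp_{k+1}\quad(k\le n-2).$$
Let $M$ be the skew-symmetric matrix with entries
$$M_{ij}=(c^i_{\delta_i}-e_i)(c^j_{\delta_j}+e_j)+2\sum_{r\ge1}(-1)^rc^i_{\delta_i+r}\,c^j_{\delta_j-r}\qquad(i<j\le m).$$
If $m$ is odd, border it by $M_{i,m+1}=c^i_{\delta_i}-e_i$. Let $\partial_i=\alpha_i^{-1}(1-s_i)$ act on the variables $a$ only, and define $\partial_w$ by a reduced word.

**Theorem D (quantum Giambelli formula).** *Put $\mathfrak S^q_{w_0}=\operatorname{Pf}M$ in type C, and $\mathfrak S^q_{w_0}=2^{-m}\operatorname{Pf}M$ in types B and D. For every $w\in W$, the polynomial*
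$$\mathfrak S^q_w=\partial_{ww_0}\mathfrak S^q_{w_0}\in\mathbb Q[x,q,a]$$
*represents $\sigma^w$ in $QH^*_T(G/B)$. Its value at $a=0$ represents $\sigma^w$ in $QH^*(G/B)$.*

At $q=0$ the Pfaffian is, up to conventions, the classical one of [IMN1, AF]. For $Sp_4$ at $a=0$ it equals $(x_1+x_2)(q_2x_1-q_1x_2-x_1x_2^2)-q_1q_2$.

In type D, Theorem A covers only admissible classes, but Theorem D covers all classes. We make no claim about stability of $\mathfrak S^q_w$ as $n$ grows.

The use of divided differences to prove raising operator formulas is modelled on Ikeda and Matsumura [IM]. Section 5 uses Heine's integral for orthogonal polynomials, in the spirit of the classical solution of the Toda lattice.

## 2. Proof of Theorem A

Signed permutations act on $\mathbb F$ by permuting and negating the $a_i$, and simultaneously permuting and inverting the $t_i$. Call a polynomial *invariant* if all signed permutations fix its coefficients. Let $\iota$ be the sign change of the first coordinate. Put
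$$A_i=\frac1{[\alpha_i]}+\frac1{[-\alpha_i]}\,s_i\quad(1\le i\le n),\qquad A_0=\begin{cases}\dfrac1{[-2a_1]}+\dfrac{t_1}{[2a_1]}\,\iota&\text{in type C},\\[2mm] t_1\iota&\text{in types B, D}.\end{cases}$$
We use the standard recursion for Schubert classes ([IIS, §3], [BIS, §2]), which starts from $\xi_0=1$.

- **(R1)** If $\langle\nu,\alpha_i\rangle>0$, then $A_i\xi_\nu=\xi_{s_i\nu}$. In homology, $A_i\xi_\nu=0$ otherwise.
- **(R2)** If $\nu_1\le0$, then $A_0\xi_\nu=\xi_{(1-\nu_1,\nu_2,\dots,\nu_n)}$.

In type C, $A_0$ is the affine Demazure operator. In type B it is the nontrivial element of length zero. In type D it is an element of length zero composed with the diagram automorphism $a_n\mapsto-a_n$.

Clearing denominators verifies two identities in both theories:
$$\frac1{[b-c][z-b]}+\frac1{[c-b][z-c]}=\frac1{[z-b][z-c]},\tag{3}$$
$$\frac1{[b-c][z-b][z'+c]}+\frac1{[c-b][z-c][z'+b]}=\frac{[z+z']}{[z-b][z-c][z'+b][z'+c]}.\tag{4}$$

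### 2.1. The predecessor of $\mu$

Let $\mu\neq0$ be admissible and write $\min F(\mu)=r+1$. Then $0\le r<N$ and $\mu_1,\dots,\mu_r\le0<\mu_{r+1}$. In type D we have $r\ne n$, because $\mu_n\ge0$. Define an index $i$ and a predecessor $\nu$ as follows.

**(a)** If $r=0$, put $i=0$ and $\nu=(1-\mu_1,\mu_2,\dots,\mu_n)$. Then $F(\mu)$ arises from $F(\nu)$ by adding $1$ to the multiples of $N$ and adjoining the element $1$.

**(b)** If $r\ge1$ and we are not in case (c), put $i=\min(r,N-r)$ and $\nu=s_i\mu$. Then $\nu_r>0\ge\nu_{r+1}$ and $\min F(\nu)=r$. The set $F(\mu)$ arises by adding $1$ to the elements congruent to $\pm r$ modulo $N$.

**(c)** In type D with $r=n+1$, we have $\mu=(\dots,-p,0)$ with $p>0$. Put $i=n$ and $\nu=s_n\mu=(\dots,0,p)$. Then $\min F(\nu)=n$, and $F(\mu)$ arises by adding $2$ to the elements congruent to $n$.

In each case $\xi_\mu=A_i\xi_\nu$, and $F(\nu)$ has smaller sum than $F(\mu)$.

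In type D, $\nu$ is again admissible. This is clear in (a) and (c). In (b), either a positive entry is exchanged with an adjacent non-positive one, or $r\ge n+2$ and $\nu_n=\mu_n=0$.

In each case whole residue classes are shifted through classes that do not meet $F(\nu)$. So the order of the old elements is unchanged, and so are the conditions $f_j-f_k<N$ between them.

**Lemma 1.** *In cases (b) and (c), $K_\mu=A_iK_\nu$. In case (a), with $z=z_l$,*
$$K_\mu=K_\nu\,\Pi(z)\,\phi_1(z)\quad\text{and}\quad\iota K_\nu=K_\nu\,\Pi(a_1),\qquad\text{where}\quad\Pi(z)=\prod_{j<l,\ f_j<N}\frac{[z_j-z]}{[z_j+z]}.$$

*Proof.* (a) The weights $\phi$ and the sum conditions of the old elements do not change. Since $N\notin F(\mu)$, each of the conditions $f_j-1<N$ and $f_j+1\le N$ is equivalent to $f_j<N$. This gives the first formula. For the second, $\chi_N$ is invariant, while for $1\le f<N$ the product $\chi_f$ contains $[z-a_1]$ but not $[z+a_1]$.

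(b) No two elements of $F(\mu)$ have sum $N+1$. So a sum condition can change only if both elements move. This happens exactly for the pair $\{r,N-r\}$, when $r<n$ and $N-r\in F(\nu)$. Also, $\chi_f$ is $s_i$-invariant unless $f\in\{r,N-r\}$.

Suppose that pair is present, with $N-r$ in position $j$. Then $K_\nu$ is an $s_i$-invariant function divided by $[z_l-b_r][z_j+b_{r+1}]$. By (4), $A_i$ replaces $\chi_r(z_l)\chi_{N-r}(z_j)$ by $\chi_{r+1}(z_l)\chi_{N-r+1}(z_j)$, and cancels the denominator $[z_j+z_l]$. The result is $K_\mu$.

Otherwise $K_\nu$ is an $s_i$-invariant function divided by $[z_l-b_r]$. When $\alpha_i=b_r-b_{r+1}$, identity (3) gives $A_i\phi_r=\phi_{r+1}$. The remaining case is type B with $r=n$. There (4) with $b=a_n$, $c=0$, $z'=z$ gives $A_n\phi_n=\phi_{n+1}$.

(c) No pair satisfies a sum condition, and all factors other than $\phi_n(z_l)$ are $s_n$-invariant. Identity (4) with $b=a_{n-1}$, $c=-a_n$, $z'=z$ gives $A_n\phi_n=\phi_{n+2}$. ∎

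### 2.2. The induction

For polynomials $g_1,\dots,g_l$ over $\mathbb F$, put
$$I_\mu(g_1,\dots,g_l)=\oint_{z_l}\cdots\oint_{z_1}K_\mu\prod_jg_j(z_j).$$
Suppose the $g_j$ are invariant. In cases (b) and (c), Lemma 1 gives $I_\mu=A_iI_\nu$.

In case (a), let
$$\Phi(z)=\oint_{z_{l-1}}\cdots\oint_{z_1}K_\nu\,\Pi(z)\prod_{j<l}g_j(z_j).$$
Each $\oint_{z_j}$ extracts coefficients from expansions whose coefficients are polynomials in the later variables. Hence $\Phi$ is a polynomial, and $z$ may be specialized before integrating. By Lemma 1, $\Phi(a_1)=\iota I_\nu$. At the zeros of $[2z]$ we have $\Pi=1$, so $\Phi=I_\nu$ there. The poles of $\phi_1$ are simple and lie at nodes. Therefore
$$I_\mu=\oint_z g_l\,\Phi\,\phi_1=g_l(a_1)\,\omega_1(a_1)\,\iota I_\nu+\sum_{[2y]=0}g_l(y)\,\big(\operatorname{Res}_y\phi_1\big)\,I_\nu.\tag{5}$$
The last sum occurs only in type C, and there $\sum_y\operatorname{Res}_y\phi_1=1/[-2a_1]$.

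**Lemma 2.** *For admissible $\mu$, the value $I_\mu(g_1,\dots,g_l)$ depends only on the values of the $g_j$ at the nodes.*

*Proof.* Invariant polynomials span the space of all polynomials over $\mathbb F$. They also span the ideal of polynomials vanishing at the nodes, since it is generated by $\chi_N$ or $[2z]\chi_N$. By multilinearity, it suffices to show that $I_\mu=0$ when all $g_j$ are invariant and one of them vanishes at the nodes. This follows by induction from $I_\mu=A_iI_\nu$ and (5). ∎

We may therefore take $\Omega$ to be the Lagrange interpolant, which is invariant by uniqueness. When all $g_j=\Omega$, formula (5) reads $I_\mu=A_0I_\nu$. So $I_\mu(\Omega,\dots,\Omega)$ satisfies the same recursion as $\xi_\mu$, with the same initial value $1$. This proves Theorem A. ∎

## 3. Proof of Theorem B

We first justify (1). In type C choose $\Omega=1+[2z]\sum_{r=1}^N\gamma_r\chi_{r-1}$. This is possible because the matrix $(\chi_{r-1}(b_s))$ is triangular and invertible. Theorem A gives $\eta_f=\oint\Omega\phi_f$.

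In homology, $\oint\phi_f=0$ and $\oint\chi_{r-1}/\chi_f=\delta_{rf}$. So $\gamma_r=\eta_r$, which is (1). In K-theory, $\oint\phi_f=1$, and $\oint\chi_{r-1}/\chi_f$ is $1$ for $r\le f$ and $0$ otherwise. So $\gamma_r=\eta_r-\eta_{r-1}$. In type B homology, the same computation with $\Omega=\sum\gamma_r\chi_{r-1}$ gives $\eta_r=\omega_r\gamma_r$.

Now work in type C homology, and follow the chain of predecessors from $0$ up to $\mu$. Each step (a) creates a new smallest element $f_j=1$. Steps (b) then raise it to some value $\lambda_j\le N$. So the element of $W^0_{\rm af}$ indexing $\mu$ is $\rho_{\lambda_l}\cdots\rho_{\lambda_1}$.

Fix $i$ and follow $d=\min(f_i,N)$, which equals $\lambda_i$ when row $i$ is complete. By the proof of Lemma 1, building a later row $j$ has one of three effects.

1. If $d=N$, the pair $(i,j)$ contributes no factor and $d$ is unchanged.
2. If $d<N<d+\lambda_j$, it contributes $z_i-z_j$ and $d$ increases by one.
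3. If $d+\lambda_j\le N$, it contributes $(z_i-z_j)/(z_i+z_j)$ and $d$ is unchanged.

Take $j=i+1$ and use $f_j<f_i$. We get $\lambda_{i+1}\le\lambda_i$, with strict inequality if $\lambda_i+\lambda_{i+1}\le N$. Thus $\lambda\in\mathcal P$, and $\lambda$ is the partition indexing $\mu$.

Let $j_0$ be the first $j>i$ for which alternative 2 fails, if there is one. For $j\le j_0$, row $j$ starts with $d=\lambda_i+j-i-1$. So the pairs before $j_0$ lie in $\Psi\setminus\Psi'$.

- If alternative 1 holds at $j_0$, it holds for all later $j$, and these pairs lie outside $\Psi$.
- If alternative 3 holds at $j_0$, it too holds for all later $j$. In this case $\lambda_{j_0}\le n$, so $\lambda_j+j$ weakly decreases for $j\ge j_0$. These pairs therefore lie in $\Psi'\subset\Psi$.

The final value of $d$ is thus $d_i$, and
$$K_\mu=2^{-l}\prod_i\frac{z_i^{-\lambda_i-1}}{\prod_{s\le d_i}(1-b_s/z_i)}\ \prod_\Psi\Big(1-\frac{z_j}{z_i}\Big)\prod_{\Psi'}\Big(1+\frac{z_j}{z_i}\Big)^{-1}.$$
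The iterated residue extracts the coefficient of $(z_1\cdots z_l)^{-1}$ in the region $|z_1|\gg\dots\gg|z_l|\gg|a|$. Multiplication by $z_j/z_i$ acts as $R_{ij}$. The sum is finite because $Q^d_r=0$ for $r>N$. ∎

## 4. Proof of Theorem C

We use three known facts.

- By Peterson's theorem, $H_*^T(\mathrm{Gr}_{Sp_{2n}})$ is a subalgebra of the affine nil-Hecke algebra, with $t^\mu$ corresponding to the translation $t_\mu$. Write $\hat P_r=\sum_vj^v_rA_v$. Then $j^v_r$ is a homogeneous polynomial in $a$ of degree $\ell(v)-r$. Moreover $\hat P_r\hat P_w=\sum_v j^v_r\hat P_{vw}$, summed over $v$ such that $vw\in W^0_{\rm af}$ and lengths add [LS2, §2].
- If $v$ is a Pieri factor of length $r\ge1$, then $j^v_r=2^{\kappa(v)-1}$ [LSS, §5].
- The coefficient of $A_v$ in a group element is given by the Andersen–Jantzen–Soergel–Billey formula [LS2, §2.2]. One fixes a reduced word for the group element and sums over the subwords that are reduced words for $v$. Each subword contributes a product of weights attached to its positions.

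By (1), $\Omega(z)=\sum_v\Omega_v(z)A_v$, where $\Omega_v$ is a homogeneous polynomial of degree $\ell(v)$ in $z$ and $a$. For $v\ne1$ we have $\Omega_v(0)=0$. The value $\Omega_v(\pm a_j)$ is the coefficient of $A_v$ in $t_{\pm\varepsilon_j}$, so it vanishes unless $v\le t_{\pm\varepsilon_j}$. Finally,
$$j^v_r=\oint_z\frac{\Omega_v(z)}{2z\,\chi_r(z)}.\tag{6}$$
In particular, only Pieri factors contribute.

**Claim.** *If $v\ne1$ is a Pieri factor, then $\ell(v)=\kappa(v)+|Z(v)|$, and at every node*
$$\Omega_v(z)=(2z)^{\kappa(v)}\prod_{b\in Z(v)}(z-b).\tag{7}$$

The reduced words of $v$ are the shuffles of the reduced words of its components. So the subword formula is multiplicative over components, and we may assume $\kappa(v)=1$. Consider the reduced word
$$t_{\varepsilon_i}=(s_{i-1}\cdots s_1s_0s_1\cdots s_{i-1})(s_i\cdots s_{n-1}s_ns_{n-1}\cdots s_i).$$
It shows that $s_is_{i-1}\not\le t_{\varepsilon_i}$. Taking inverses gives $s_{i-1}s_i\not\le t_{-\varepsilon_i}$. Hence $\Omega_v$ vanishes on $Z(v)$.

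Next we show $|Z(v)|\ge\ell(v)-1$. Since $|Z(v^{-1})|=|Z(v)|$, we may assume that $v$ is a reduced subword of the displayed word. Each adjacent pair $s_{j-1},s_j$ in the support puts at least one of $\pm a_j$ in $Z(v)$.

If $s_j$ occurs twice and $j<i$, reducedness forces an $s_{j-1}$ between the two copies. Then both $\pm a_j$ lie in $Z(v)$. Similarly, if $s_j$ occurs twice and $j\ge i$, both $\pm a_{j+1}$ lie in $Z(v)$. Different repeated letters give different indices. This proves the bound.

The polynomial $\Omega_v$ has degree $\ell(v)$ in $z$, with leading coefficient $2j^v_{\ell(v)}=2$. It vanishes on $\{0\}\cup Z(v)$. The Claim follows.

Substituting (7) into (6) and expanding at infinity gives the coefficient in Theorem C.

**The Lam–Shimozono conjecture.** In our notation it asserts, for $v\ne1$, that
$$j^v_r=\sum_{i\le r}\frac{n_{ri}}{\Omega_{t(i)}(b_i)}\,\Omega_v(b_i).$$
Here $t(i)$ is the translation $\Omega(b_i)$. The numerator $n_{ri}$ is the restriction of the codimension $N-r$ Schubert class of $\mathbb P^{N-1}$ to the fixed point of length $N-i$. Thus $n_{ri}=\prod_{s>r}(b_i-b_s)$. By (7), $\Omega_{t(i)}(b_i)=2b_i\prod_{s\ne i}(b_i-b_s)$. So the conjectured sum is the sum of the residues in (6). ∎

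**Positivity.** Put $U=\{b_1,\dots,b_r\}\setminus Z(v)$ and $V=Z(v)\setminus\{b_1,\dots,b_r\}$. The coefficient is $2^{\kappa-1}h_d(U;V)$ with $d=\kappa+|V|-|U|$. For lists with $|V|=|U|+d-1$ there is the standard expansion
$$h_d(U;V)=\sum_{i_1\le\dots\le i_d}\ \prod_{s=1}^d\,(U_{i_s}-V_{i_s+s-1}).\tag{8}$$

If $r\le n$, pad $V$ with $\kappa-1$ zeros. Every factor in (8) is then a positive root or some $a_j$.

If $r>n$, put $U_0=\{b\in U:-b\notin Z(v)\}$ and $U_1=U\setminus U_0$. Then
$$h_d(U;V)=\sum_kh_{d-k}(U_0;\emptyset)\,h_k(U_1;V).$$
The set $U_0$ consists of elements $a_j$ and pairs $\pm a_j$, so the first factor is a sum of monomials in $a$. Each gap between components of the support gives an element of $U_0$, so $|U_0|\ge\kappa-1$. Hence $k\le|V|-|U_1|+1$, and (8) applies after padding $U_1$ with zeros. Again every factor is a positive root or some $a_j$.

## 5. Proof of Theorem D

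We work in homology, in any of the three types, and take $\Omega$ invariant.

### 5.1. Peterson's isomorphism

Let $\lambda,\lambda'\in\mathbb Z^n$ be antidominant, and let $w$ be minimal in its coset modulo the stabilizer of $\lambda$. Then $\xi_{\lambda'}$ is $W$-invariant and $\xi_{w\lambda}\xi_{\lambda'}=\xi_{w(\lambda+\lambda')}$ ([LS1], [IIS, §3]). So $q^\lambda:=\xi_\lambda$ extends multiplicatively to $\mathbb Z^n$.

Peterson's theorem [LS1] embeds $QH$ in $\mathbb F$ as a $\mathbb Q[a]$-algebra, with $q_i=q^{\alpha_i^\vee}$ and
$$\xi_{w\lambda}=q^\lambda\sigma^w.\tag{9}$$
It is stated there for $\lambda$ in the coroot lattice. The general case follows by multiplying by $\xi_\lambda$.

By (R1), $A_i\sigma^w$ equals $\sigma^{s_iw}$ if $s_iw<w$, and $0$ otherwise. In particular $QH$ is $W$-stable. Also $A_j(\sigma^{s_i}-\varpi_i(a))=0$ for all $1\le i,j\le n$. So the $x_i$, like the $q_i$, are $W$-invariant, and $A_i$ acts on polynomials in $x,q,a$ as $\partial_i$. **It therefore suffices to prove Theorem D for $w=w_0$.**

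### 5.2. A chain of Schubert classes

For a weight $\gamma$, the equivariant quantum Chevalley formula [Mi, LS1] reads
$$\big(\gamma(x)+(v\gamma)(a)\big)\sigma^v=\sum_\beta\langle\beta^\vee,\gamma\rangle\sigma^{vs_\beta}+\sum_\beta\langle\beta^\vee,\gamma\rangle q^{\beta^\vee}\sigma^{vs_\beta}.$$
The first sum is over $\beta>0$ with $\ell(vs_\beta)=\ell(v)+1$. The second is over $\beta>0$ with $\ell(vs_\beta)=\ell(v)+1-2\operatorname{ht}\beta^\vee$.

For $\gamma=\pm a_k$, let $v$ be the shortest element with $v\gamma=a_1$, and write $\psi_{\pm k}=\sigma^v$. These $v$ are the minimal representatives of the cosets $\operatorname{Stab}(a_1)\,v$. In types B and C they are the initial subwords of $s_1\cdots s_n\cdots s_1$. In type D they are the initial subwords of $s_1\cdots s_{n-1}s_ns_{n-2}\cdots s_1$, together with $s_1\cdots s_{n-2}s_n$.

Suppose that $\gamma=a_k$, or that the type is D. Then only simple roots contribute to the two sums.

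- In the first sum, a nonzero term is a Bruhat cover of $v$ lying in a different coset. Such a cover is itself a minimal representative, so it has the form $vs_i$.
- In the second sum, the bound $\ell(s_\beta)\le2\operatorname{ht}\beta^\vee-1$ forces $\ell(v)=\ell(vs_\beta)+\ell(s_\beta)$. A non-simple reflection has a palindromic reduced word, which contains consecutive letters $s_is_js_i$. No reduced word of our $v$ does.

Induction on $k$ now gives
$$\sigma^{s_1\cdots s_k}=E_k(a_1)\quad(k<m),\qquad \sigma^{s_1\cdots s_n}=\begin{cases}\frac12E_n(a_1)&\text{in type B},\\ E_n(a_1)&\text{in type C}.\end{cases}\tag{10}$$

In type D, with all polynomials evaluated at $u=a_1$, we further get $\psi_n+\psi_{-n}=E_{n-1}$ and
$$\begin{aligned}(u+x_n)\psi_n&=\psi_{-(n-1)}-q_{n-1}E_{n-2},\\(u-x_n)\psi_{-n}&=\psi_{-(n-1)}-q_nE_{n-2},\\(u-x_{n-1})\psi_{-(n-1)}&=\psi_{-(n-2)}-q_{n-1}\psi_{-n}-q_n\psi_n,\\(u-x_k)\psi_{-k}&=\psi_{-(k-1)}-q_k\psi_{-(k+1)}\qquad(2\le k\le n-2).\end{aligned}$$
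The difference of the first two equations is $a_1(\psi_{-n}-\psi_n)=Y(a_1)$. Their sum and the remaining equations then give
$$2a_1\psi_{-k}=H_k(a_1)\qquad(1\le k\le n-1).\tag{11}$$

We also see that $Y(0)\in a_1QH$. By $W$-invariance, $Y(0)\in a_iQH$ for every $i$. Since $QH$ is graded and free over $\mathbb Q[a]$, the degree $n$ element $Y(0)$ is a rational multiple of $a_1\cdots a_n$. Set $q=0$ and restrict to the identity fixed point, where $x_i=-a_i$. This gives $Y(0)=(-1)^na_1\cdots a_n$. The definitions give $H_k(0)=(-1)^{n-k}p_kY(0)$. Hence in $QH$,
$$H_k(0)=e_k\,\chi_k(0).\tag{12}$$

### 5.3. Reduction to $m$ variables

Put $\mathcal L(g)=\oint g\,\Omega\,\phi_N$ and $\tau_k=q^{-\varepsilon_1-\dots-\varepsilon_k}$. Define invariant polynomials of degree at most $k$ by
$$\Theta_k(u)=\frac1{k!}\,\mathcal L^{\otimes k}\Big(\prod_{i\ne j}(z_i-z_j)\prod_{i}(z_i-u)\Big),\qquad\Theta_0=1.$$

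**Lemma 3.** *Suppose $g(z_1,\dots,z_k)$ has degree less than $j$ in $z_j$ for each $j$. Then*
$$\mathcal L^{\otimes k}\Big(g(z)\prod_{i<j\le k}(z_j-z_i)\prod_{i<j\le k+1}(z_i-y_j)\Big)=g(y_1,\dots,y_k)\,\Theta_k(y_{k+1}).$$

*Proof.* The polynomial $g(z)\prod_{i<j\le k}(z_i-y_j)$ has degree less than $k$ in each $z_i$. Its alternating sum over $S_k$ is therefore $C\prod_{i<j}(z_i-z_j)$, with $C$ independent of $z$. At $z_i=y_i$ only the identity permutation contributes, so $C=g(y_1,\dots,y_k)$. Now symmetrize the argument of $\mathcal L^{\otimes k}$. ∎

From here on, we number integration variables in increasing order of $f$.

Let $k<m$ and $\mu=(0,(-1)^k,0,\dots,0)$, where $(-1)^k$ denotes $k$ entries equal to $-1$. Then $\mu$ is admissible and $F(\mu)=\{N-k,\dots,N-1\}$. Apply Theorem A, and Lemma 3 with $g=1$ and $y_j=b_{N-k-1+j}$. This gives $\xi_\mu=\Theta_k(-a_1)$. By (9) and (10), also $\xi_\mu=\tau_kE_k(a_1)$. By $W$-invariance, $\Theta_k(-u)$ and $\tau_kE_k(u)$ agree at all $N$ points $\pm a_i$. Hence
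$$\Theta_k(u)=\tau_kE_k(-u)\qquad(0\le k<m).\tag{13}$$

Now let $\mu=(m,m-1,\dots,1,0^{n-m})$. It is admissible, and (9) gives $\xi_\mu=\tau_1\cdots\tau_m\,\sigma^{w_0}$. We have
$$F(\mu)=\{i+(m-k)N:\ 1\le i\le k\le m\}.$$
Call the corresponding variables $z^{(k)}_i$. The kernel $K_\mu$ is the product of the following factors:

- for each $k<m$, the factor $\displaystyle\prod_{i\le k}\phi_N(z^{(k)}_i)\prod_{i<j\le k}(z^{(k)}_j-z^{(k)}_i)\prod_{i<j\le k+1}(z^{(k)}_i-z^{(k+1)}_j)$;
- the kernel of $(1^m,0^{n-m})$ in the variables $z^{(m)}$.

Integrate out the layers $k=1,\dots,m-1$ in turn, using Lemma 3 with $g=\prod_{j\le k}\Theta_{j-1}(z_j)$. After dividing by $\tau_1\cdots\tau_m$ we obtain
$$\sigma^{w_0}=\oint_{z_1}\cdots\oint_{z_m}\ \prod_{k=1}^mX_k(z_k)\phi_k(z_k)\prod_{i<j}\frac{z_j-z_i}{z_j+z_i},\tag{14}$$
where, by (13),
$$X_k(z)=\Omega(z)\Theta_{k-1}(z)/\tau_k=q^{\varepsilon_k}\,\Omega(z)\,E_{k-1}(-z).$$
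By Lemma 2, only the values of the $X_k$ at the nodes matter.

### 5.4. The values at the nodes

**Lemma 4.** *For $1\le k\le m$, at every node, $X_k$ equals $\frac12H_k$ in type B, $2H_k$ in type C, and $H_k(z)/(2z)$ in type D.*

*Proof.* By $W$-invariance it suffices to check $z=a_1$ and, in type C, $z=0$.

*Type D.* By (R2) and (9),
$$\tau_kX_k(a_1)=A_0\big(\Theta_{k-1}(-a_1)\big)=\xi_{(1,(-1)^{k-1},0,\dots,0)}=\tau_k\psi_{-k}.$$
Now apply (11).

*Types B and C.* Put $X_{n+1}=q_n^{-1}q^{\varepsilon_n}\Omega(z)E_n(-z)$. The recurrence for $E_k$ shows that $X_1,\dots,X_{n+1}$ satisfy (2). So it suffices to check the claim for $k=n$ and $k=n+1$. By (9) and (10), the relation $A_0\xi_{(0,-1,\dots,-1)}=\xi_{(1,-1,\dots,-1)}$ reads
$$q^{\varepsilon_n}A_0\big(E_{n-1}(a_1)\big)=\sigma^{s_1\cdots s_n}.\tag{15}$$

In type B we have $q_n=q^{2\varepsilon_n}$, and (15) says $X_n(a_1)=\frac12E_n(a_1)$. Applying $t_1\iota$ to this equation gives $X_{n+1}(a_1)=2E_{n-1}(a_1)$.

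In type C we have $q_n=q^{\varepsilon_n}$, and (15) says $X_n(a_1)=2a_1E_n(a_1)+q_nE_{n-1}(a_1)$. The image of $A_0$ is fixed by $t_1\iota$, so $X_{n+1}(a_1)=t_1E_n(-a_1)=E_n(a_1)$. Finally, $\Omega(0)=1$ gives $X_n(0)=q_nE_{n-1}(0)$ and $X_{n+1}(0)=E_n(0)$.

In both types these are the required values. ∎

### 5.5. The Pfaffian

Put $\Gamma_k(z)=\sum_rc^k_rz^{\delta_k-r}$ and $\Delta_k(z)=\prod_{s=k+1}^N(1-z/b_s)$. In type D, $X_k$ agrees at the nodes with the polynomial
$$\frac1{2z}\Big(H_k(z)-H_k(0)\frac{\chi_N(z)}{\chi_N(0)}\Big).$$
By Lemmas 2 and 4 and by (12), in every type we may replace $X_k\phi_k$ in (14) by
$$\theta\,z^{-1}(\Gamma_k-e_k\Delta_k),$$
where $\theta=1$ in type C and $\theta=\frac12$ in types B and D.

Schur's identity states that
$$\prod_{i<j}\frac{z_j-z_i}{z_j+z_i}=\operatorname{Pf}\Big(\frac{z_j-z_i}{z_j+z_i}\Big),$$
where the matrix is bordered by a column of ones if $m$ is odd. For Laurent series $U=\sum U_rz^r$ and $V=\sum V_rz^r$ at infinity, put
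$$(U,V)=\oint_z\oint_{z'}\frac{U(z)V(z')}{zz'}\,\frac{z'-z}{z'+z}=U_0V_0+2\sum_{r\ge1}(-1)^rU_{-r}V_r.$$
Then (14) equals $\theta^m$ times the Pfaffian with entries $(\Gamma_i-e_i\Delta_i,\ \Gamma_j-e_j\Delta_j)$ for $i<j\le m$. The border entries are $(\Gamma_i-e_i\Delta_i)_0=c^i_{\delta_i}-e_i$.

In types B and C this matrix is $M$. In type D, $(\Delta_i,V)=V_0$, because $\Delta_i$ is a polynomial with constant term $1$. Also $\Gamma_i=H_i/\chi_i$, and $\chi_i(z)$ divides $\Delta_j(-z)$. So $\Gamma_i(z)\Delta_j(-z)$ is a polynomial, and by (12) its constant term is $e_i$. Hence $(\Gamma_i,\Delta_j)=2e_i-c^i_{\delta_i}$. The $(i,j)$ entry is therefore
$$(\Gamma_i,\Gamma_j)+c^i_{\delta_i}e_j-e_ic^j_{\delta_j}-e_ie_j=M_{ij}.$$
Thus $\sigma^{w_0}=\theta^m\operatorname{Pf}M$. By §5.1 this proves Theorem D. ∎

## References

- **[AC]** D. Anderson, L. Chen, *Equivariant quantum Schubert polynomials*, Adv. Math. 254 (2014).
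- **[AF]** D. Anderson, W. Fulton, *Chern class formulas for classical-type degeneracy loci*, Compos. Math. 154 (2018).
- **[BIS]** K. Brahma, T. Ikeda, M. Shimozono, *Equivariant K-homology of affine Grassmannians of orthogonal groups*, arXiv:2611.34174.
- **[BKT]** A. Buch, A. Kresch, H. Tamvakis, *Quantum Giambelli formulas for isotropic Grassmannians*, Math. Ann. 354 (2012).
- **[BMPS]** J. Blasiak, J. Morse, A. Pun, D. Summers, *Catalan functions and k-Schur positivity*, J. Amer. Math. Soc. 32 (2019).
- **[BMS]** J. Blasiak, J. Morse, G. Seelinger, *K-theoretic Catalan functions*, Adv. Math. 404 (2022).
- **[Br]** K. Brahma, *Pieri rules in the torus-equivariant K-homology of affine Grassmannians of type A*, arXiv:2611.40579.
- **[FG]** Y. Fang, X. Gao, *Type C transpositions and strong marked tableaux*, arXiv:2609.15178.
- **[FGP]** S. Fomin, S. Gelfand, A. Postnikov, *Quantum Schubert polynomials*, J. Amer. Math. Soc. 10 (1997).
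- **[IIN]** T. Ikeda, S. Iwao, S. Naito, *Closed k-Schur Katalan functions as K-homology Schubert representatives of the affine Grassmannian*, arXiv:2203.14483.
- **[IIS]** T. Ikeda, S. Iwao, M. Shimozono, *Equivariant homology of the symplectic affine Grassmannian and dual affine Schur P-functions*, arXiv:2511.20966.
- **[IM]** T. Ikeda, T. Matsumura, *Pfaffian sum formula for the symplectic Grassmannians*, arXiv:1401.3073.
- **[IMN1]** T. Ikeda, L. Mihalcea, H. Naruse, *Double Schubert polynomials for the classical groups*, Adv. Math. 226 (2011).
- **[IMN2]** T. Ikeda, L. Mihalcea, H. Naruse, *Factorial P- and Q-Schur functions represent equivariant quantum Schubert classes*, Osaka J. Math. 53 (2016).
- **[KT]** A. Kresch, H. Tamvakis, *Quantum cohomology of the Lagrangian Grassmannian*, J. Algebraic Geom. 12 (2003); *Quantum cohomology of orthogonal Grassmannians*, Compos. Math. 140 (2004).
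- **[LS1]** T. Lam, M. Shimozono, *Quantum cohomology of G/P and homology of affine Grassmannian*, Acta Math. 204 (2010).
- **[LS2]** T. Lam, M. Shimozono, *Equivariant Pieri rule for the homology of the affine Grassmannian*, J. Algebraic Combin. 36 (2012).
- **[LS3]** T. Lam, M. Shimozono, *Quantum double Schubert polynomials represent Schubert classes*, arXiv:1108.4958.
- **[LSS]** T. Lam, A. Schilling, M. Shimozono, *Schubert polynomials for the affine Grassmannian of the symplectic group*, Math. Z. 264 (2010).
- **[Ma]** A.-L. Mare, *Polynomial representatives of Schubert classes in $QH^*(G/B)$*, arXiv:math/0205309.
- **[Mi]** L. Mihalcea, *On equivariant quantum cohomology of homogeneous spaces: Chevalley formulae and algorithms*, Duke Math. J. 140 (2007).
- **[Se]** G. Seelinger, *K-theoretic Catalan functions*, Ph.D. thesis, University of Virginia, 2021.
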